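# A short proof of the local law for sparse random graphs with a general degree distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Adlam and Che, the weighted entrywise local law for sparse Chung–Lu matrices. The spectral parameter stays fixed. The resolvent is joined to its deterministic approximation by an explicit path, so no initial estimate at large scales is needed. Stability of the Dyson equation follows from a maximum principle, without spectral theory. All concentration estimates come from one moment inequality, proved with the binomial theorem. The proof needs neither low rank nor a second moment of the degrees, so it extends the theorem from power-law exponents $\beta>3$ to $\beta>2$.

## 1. The theorem

Let $H=(h_{ij})$ be a real symmetric $N\times N$ matrix whose entries $h_{ij}$, $i\le j$, are independent and centred. Let $S=(s_{ij})$ be its matrix of variances. Fix $A\ge1$ and constants $\mu_3,\mu_4,\dots$. We assume that there are a sparsity parameter $q\in[1,N]$ and weights $\theta_i\ge1$ such that, for all $i,j$ and all integers $p\ge3$,

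$$
\frac{\theta_i}{AN}\le s_{ij}\le\frac{\theta_i\theta_j}{N},\qquad
\frac1N\sum_i\theta_i\le A,\qquad
\mathbb E|h_{ij}|^p\le\mu_p\frac{(\theta_i\theta_j)^{p/2}}{Nq^{p/2-1}}.
\tag{1}
$$

For $z=E+\mathrm i\eta$ with $\eta>0$, let $G=(H-z)^{-1}$, and let $g\in\mathbb C^N$ solve the Dyson equation

$$
-\frac1{g_i}=z+(Sg)_i,\qquad \operatorname{Im}g_i>0.
\tag{2}
$$

Existence and uniqueness of $g$ are classical [HRS, AEK1]; Section 6 includes a proof. Put

$$
m=\frac1N\sum_i g_i,\qquad
\Lambda=\max_{i,j}\sqrt{\theta_i\theta_j}\,\bigl|G_{ij}-\delta_{ij}g_i\bigr|,\qquad
\Phi=\frac1{\sqrt q}+\frac1{\sqrt{N\eta}}.
$$

**Theorem 1.** *Let $\delta,\varepsilon,D>0$. There is $N_0$, depending only on $\delta,\varepsilon,D,A$ and $(\mu_p)$, with the following property. If (1) holds, $N\ge N_0$, $q\ge N^\delta$, and $z$ satisfies*

$$
|z|\le A,\qquad \operatorname{Im}m(z)\ge1/A,\qquad \eta\ge N^{\delta-1},
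\tag{3}
$$

*then $\mathbb P(\Lambda>N^\varepsilon\Phi)\le N^{-D}$.*

This contains the main theorem of [AC] at full strength.

**Corollary 2** (Adlam–Che [AC, Theorem 2.6]). *Fix $r$, $M$ and $\kappa\in(0,1]$, and let $q=N^\kappa$. Suppose that*

$$
s_{ij}=\frac1N\sum_{k=1}^r\gamma_i^{(k)}\gamma_j^{(k)},\qquad
\gamma_i^{(k)}\ge1,\qquad
\frac1N\sum_{i,k}\bigl(\gamma_i^{(k)}\bigr)^2\le M,
$$

*and that $\mathbb E|h_{ij}|^p\le s_{ij}q^{1-p/2}$ for $p\ge3$. Put $\theta_i=\sum_k\gamma_i^{(k)}$. Let $I$ be a bounded interval such that $\operatorname{Im}m(E+\mathrm i\eta)>c_I$ for $E\in I$ and $0<\eta\le1$, where $c_I>0$ does not depend on $N$. Then for all $\delta,\varepsilon,D>0$ and all large $N$,*

$$
\sup_{E\in I,\;N^{\delta-1}\le\eta\le10}\mathbb P(\Lambda>N^\varepsilon\Phi)\le N^{-D}.
$$

The self-consistent system of [AC] is (2), written in the variables $u^{(k)}=N^{-1}\sum_i\gamma_i^{(k)}g_i$. The moment bound is printed in [AC] with an extra factor $1/N$. This is a misprint, as the case $p=2$ shows, and in any case the printed bound implies the one above. The further hypothesis $qs_{ij}\le1$ of [AC] is not needed.

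*Proof of Corollary 2.* Since $\gamma_i^{(k)}\ge1$, we have $\theta_i\le Ns_{ij}\le\theta_i\theta_j$ and $N^{-1}\sum_i\theta_i\le M$. So (1) holds for any $A\ge M$, with $\mu_p=1$.

Let $Z$ bound $|z|$ on the domain. It remains to bound $\operatorname{Im}m$ from below when $1\le\eta\le10$. There (2) gives $|g_j|\le1$, hence $1/|g_i|\le Z+M\theta_i$, and hence

$$
\operatorname{Im}g_i\ge\eta|g_i|^2\ge(Z+M\theta_i)^{-2}.
$$

By Jensen's inequality, $\operatorname{Im}m\ge(Z+M^2)^{-2}$. Apply Theorem 1 with $A$ large and with $\min(\delta,\kappa)$ in place of $\delta$. ∎

## 2. Earlier work, and what is new

The standard proof of a local law goes back to Erdős, Schlein, Yau and Yin [ESY, EYY]; see [BK] for a streamlined account. One derives an approximate Dyson equation from Schur's formula and large deviation bounds, and shows that this equation is stable. One then proves the law at large $\eta$ and lowers $\eta$ by continuity.

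Sparse matrices with constant variances were treated in this way in [EKYY], and dense matrices with a bounded variance profile in [AEK2]. Dumitriu and Zhu [DZ] proved a law for eigenvalue counts of sparse matrices with bounded profiles, on scales of order $(\log N)/q$. The shortest proof I know for sparse matrices is that of He, Knowles and Marcozzi [HKM]. It reaches logarithmic sparsity, assumes constant variances, and refers to the theory of [AEK1] for the extension to profiles. Other methods use cumulant expansions [HKR] or stochastic flows [SW]. With a Bernoulli flow, Henheik and Knowles [HK] recently obtained optimal bounds for Erdős–Rényi graphs.

For unbounded weights, the only proof I know is that of [AC]. It follows the standard scheme, is written out for rank two, and omits the proof of its large deviation bounds.

We keep Schur's formula, Ward's identity and the idea of a self-improving bound. There are three simplifications.

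**1. There is no large-$\eta$ stage.** We fix $z$ and follow

$$
\bigl(tH-z-(1-t^2)\operatorname{diag}(Sg)\bigr)^{-1},\qquad 0\le t\le1.
$$

This matrix equals $\operatorname{diag}(g)$ exactly at $t=0$, and equals $G$ at $t=1$. With unbounded weights, the usual initial estimate is a separate problem, because $\|G\|\le1/\eta$ does not give $G_{ii}=O(1/\theta_i)$. That estimate and its own stability theorem [AC, Lemma 4.6 and Theorem 5.5] both disappear. The path is modelled on Pastur's characteristics [P], as used in [SW, HK]. Here it is only a deformation of one fixed matrix, with no stochastic process and no evolution equation.

**2. Stability is a maximum principle.** The usual argument [AEK1, E] needs a Perron–Frobenius vector, a spectral gap, an inversion lemma and a passage from $\ell^2$ to $\ell^\infty$. The argument of [AC] uses low rank, Perron–Frobenius theory and compactness. Lemma 3 replaces these by one inequality, which is first evaluated at a maximum and then averaged. Splitting off a common minorant of the rows is Doeblin's idea from Markov chains. A weighted maximum norm is also used in [HSX, Proposition 5.1], for a bound that degenerates as $\eta\to0$.

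**3. Only one row is removed, and one moment inequality suffices.** We use no two-row minors, bilinear large deviation bounds or decoupling. With one row removed, Ward's identity carries the wrong weights. One application of Cauchy–Schwarz, in (14), repairs this using only the first moment of the weights.

Theorem 1 is also more general than Corollary 2. It has no rank assumption, asks for a first moment of the weights instead of a second, and imposes the bulk condition only at the point $z$. We do not revisit bulk universality, which [AC] derives as an application of the local law.

Sections 3–5 contain the whole proof. They use no result from the papers cited above.

**Notation.** The constants $c,C>0$, and those in $O(\cdot)$, depend only on $A$. Constants $C_p$ depend only on $p$ and the sequence $(\mu_j)$. We write $|b|_\infty=\max_k|b_k|$ for vectors, $\|\cdot\|$ for the operator norm, and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$.

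## 3. Rescaling and stability

Fix $z$ satisfying (3). Define

$$
x_{ij}=\frac{h_{ij}}{\sqrt{\theta_i\theta_j}},\qquad
\sigma_{ij}=\mathbb E x_{ij}^2,\qquad
a_i=\theta_ig_i,\qquad
v_i=\operatorname{Im}a_i,\qquad
\pi_j=\frac1{AN\theta_j}.
$$

Write $X=(x_{ij})$ and $\Sigma=(\sigma_{ij})$. With $\mu_2=1$, conditions (1) and (2) give

$$
\pi_j\le\sigma_{ij}\le\frac1N,\qquad
\mathbb E|x_{ij}|^p\le\frac{\mu_p}{Nq^{p/2-1}}\quad(p\ge2),\qquad
-\frac1{a_i}=\frac z{\theta_i}+(\Sigma a)_i.
\tag{4}
$$

Taking imaginary parts in the last equation, we get

$$
\frac{v_i}{|a_i|^2}\ge(\Sigma v)_i\ge V:=\sum_j\pi_jv_j=\frac{\operatorname{Im}m}{A}\ge A^{-2}.
\tag{5}
$$

Since $v_i\le|a_i|$, this gives $|a_i|\le A^2$. Then (4) gives $1/|a_i|\le A+A^2$, and (5) gives $v_i\ge A^{-2}|a_i|^2$. Thus

$$
\frac1{2A^2}\le|a_i|\le A^2,\qquad v_i\ge c.
\tag{6}
$$

**Lemma 3 (stability).** *Let $\tau\in[0,1]$, and let $w,d\in\mathbb C^N$ satisfy $w_i/a_i^2=\tau(\Sigma w)_i+d_i$ for all $i$. Then $|w|_\infty\le C|d|_\infty$.*

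*Proof.* Put

$$
\lambda=\max_i\frac{|w_i|}{v_i},\qquad
W=\tau\sum_j\pi_jw_j,\qquad
\rho=\lambda V-|d|_\infty.
$$

By (5) and (6), it suffices to show that $\rho\le C|d|_\infty$. So assume $\rho>0$. We have

$$
w_i-a_i^2W=a_i^2\Bigl(\tau\sum_j(\sigma_{ij}-\pi_j)w_j+d_i\Bigr).
$$

The coefficients $\sigma_{ij}-\pi_j$ are nonnegative. Hence, by (5),

$$
|w_i-a_i^2W|\le|a_i|^2\bigl(\lambda(\Sigma v)_i-\lambda V+|d|_\infty\bigr)\le\lambda v_i-\rho|a_i|^2.
\tag{7}
$$

At an index where $|w_i|=\lambda v_i$, this forces $|W|\ge\rho$. In particular $\tau>0$. Now multiply (7) by $\pi_i$ and sum over $i$. Using $1/\tau\ge1$, we obtain

$$
\rho\Bigl(1-\sum_i\pi_i\operatorname{Re}(a_i^2)\Bigr)
\le|W|\,\Bigl|\frac1\tau-\sum_i\pi_ia_i^2\Bigr|
\le\lambda V-\rho\sum_i\pi_i|a_i|^2.
$$

Since $\lambda V=\rho+|d|_\infty$ and $|a_i|^2-\operatorname{Re}(a_i^2)=2v_i^2$, this says

$$
2\rho\sum_i\pi_iv_i^2\le|d|_\infty.
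$$

Finally, $\sum_i\pi_iv_i^2\ge cV\ge cA^{-2}$. ∎

## 4. One moment inequality

For $b\in\mathbb C^n$ with $n\le N$, define the norm

$$
|b|_*=\Bigl(\frac1N\sum_k|b_k|^2\Bigr)^{1/2}+\frac{|b|_\infty}{\sqrt q}.
$$

Note that $|b|_*\le2|b|_\infty$. For a matrix $B$, let $|B|_*$ be the largest $|\cdot|_*$-norm of a column.

Bounds of the following type appear in [EKYY, HKM], with explicit dependence on $p$, which we do not need. Inequality (8) below is a form of the Burkholder–Rosenthal inequality [B].

**Lemma 4.** *Let $x=(x_1,\dots,x_n)$, $n\le N$, have independent, real, centred entries with $\mathbb E|x_k|^j\le\mu_jN^{-1}q^{1-j/2}$ for all integers $j\ge2$. Let $B$ be a deterministic complex symmetric matrix. Then, for every even $p\ge2$ and every $l$,*

$$
\|(Bx)_l\|_p+\Bigl\|x^{\mathsf T}Bx-\sum_kB_{kk}\,\mathbb Ex_k^2\Bigr\|_p\le C_p|B|_*.
$$

*Proof.* We first show that if each $y_k$ is a function of $x_1,\dots,x_{k-1}$, and $\|y_k\|_p\le b_k<\infty$, then

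$$
\Bigl\|\sum_kx_ky_k\Bigr\|_p\le C_p|b|_*.
\tag{8}
$$

By separating real and imaginary parts, we may assume that the $y_k$ are real. Let $Y_k=\sum_{l\le k}x_ly_l$ and $L=\max_k\|Y_k\|_p<\infty$. Expand $Y_k^p=(Y_{k-1}+x_ky_k)^p$. The term linear in $x_k$ has mean zero. By independence and Hölder's inequality,

$$
\mathbb EY_k^p-\mathbb EY_{k-1}^p\le\sum_{j=2}^p\binom pj\mu_j\,L^{p-j}\,\frac{b_k^2}N\Bigl(\frac{b_k}{\sqrt q}\Bigr)^{j-2}.
$$

Summing over $k$ gives $L^p\le C_p\sum_{j=2}^pL^{p-j}|b|_*^j$. So either $L\le|b|_*$ or $L^2\le pC_p|b|_*^2$. This proves (8).

We now apply (8) three times.

- With deterministic $y_k$, it bounds both $\|(Bx)_l\|_p$ and $\|\sum_{k<l}B_{kl}x_k\|_p$ by $C_p|B|_*$.
- With $y_l=\sum_{k<l}B_{kl}x_k$, it then gives $\|\sum_{k<l}x_kB_{kl}x_l\|_p\le C_p|B|_*$. This bounds the off-diagonal part of $x^{\mathsf T}Bx$.
- The variables $\xi_k=\sqrt q\,(x_k^2-\mathbb Ex_k^2)$ satisfy the hypotheses on $x_k$, with $2^j\mu_{2j}$ in place of $\mu_j$. Apply (8) to them with $y_k=B_{kk}/\sqrt q$, so that $|y_k|\le|B|_*$. This bounds the centred diagonal part. ∎

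## 5. Proof of Theorem 1

We may assume $\varepsilon<\delta/2$. Since $\Phi\le2N^{-\delta/2}$, we then have $N^\varepsilon\Phi\to0$. Put $K=N^{\varepsilon/3}$.

### Step 1. The path

For $t\in[0,1]$, define

$$
R=R(t)=\bigl(tX-\operatorname{diag}(\zeta)\bigr)^{-1},\qquad
\zeta_i=\frac z{\theta_i}+(1-t^2)(\Sigma a)_i=-\frac1{a_i}-t^2(\Sigma a)_i.
$$

Because $\theta_i\le AN$ and $\eta\ge1/N$, we have

$$
\operatorname{Im}\zeta_i\ge\frac\eta{\theta_i}\ge\frac1{AN^2}.
$$

Hence $tX-\operatorname{diag}(\zeta)$ and its principal submatrices are invertible, and $\|R\|\le AN^2$. Put

$$
\Lambda_t=\max_{i,j}|R_{ij}(t)-\delta_{ij}a_i|.
$$

At the endpoints, $R(0)=\operatorname{diag}(a)$ and $R_{ij}(1)=\sqrt{\theta_i\theta_j}\,G_{ij}$. Therefore

$$
\Lambda_0=0,\qquad\Lambda_1=\Lambda.
$$

The $l$-th column $y$ of $R$ satisfies $y^*(tX-\operatorname{diag}(\zeta))y=\overline{R_{ll}}$. Taking imaginary parts gives Ward's identity $\sum_k|R_{kl}|^2\operatorname{Im}\zeta_k=\operatorname{Im}R_{ll}$. In particular,

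$$
\sum_k\frac{|R_{kl}|^2}{\theta_k}\le\frac{|R_{ll}|}\eta.
\tag{9}
$$

Given $i$, delete row and column $i$ from $tX-\operatorname{diag}(\zeta)$, and let $B$ be the inverse of the resulting matrix. Let $x=(x_{ki})_{k\ne i}$. Then $B$ is symmetric and independent of $x$. For $k,l\ne i$, block inversion gives

$$
\frac1{a_i}-\frac1{R_{ii}}=t^2\bigl(x^{\mathsf T}Bx-(\Sigma a)_i\bigr)-tx_{ii},
\tag{10}
$$

$$
R_{ki}=-tR_{ii}(Bx)_k,\qquad
B_{kl}=R_{kl}-\frac{R_{il}}{R_{ii}}R_{ki}.
\tag{11}
$$

### Step 2. The good event

Let $T=\{0,N^{-6},2N^{-6},\dots,1\}$. Let $\Omega$ be the event that, for all $t\in T$ and all $i$,

$$
\max_j|x_{ij}|\le\frac K{\sqrt q},\qquad
|Bx|_\infty\le K|B|_*,\qquad
\Bigl|x^{\mathsf T}Bx-\sum_{k\ne i}\sigma_{ik}B_{kk}\Bigr|\le K|B|_*.
\tag{12}
$$

These are $O(N^8)$ scalar inequalities. By Markov's inequality, each fails with probability at most $C_pK^{-p}$ for even $p$. For the first kind, use (4) and $q\le N$. For the other two, apply Lemma 4 conditionally on $B$. Choosing $p$ large gives $\mathbb P(\Omega^c)\le N^{-D}$ for large $N$.

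From now on we work on $\Omega$, and the argument is deterministic.

### Step 3. A self-improving bound

We claim that there are $c_0,C_0>0$, depending only on $A$, such that for every $t\in T$,

$$
\Lambda_t\le c_0\quad\Longrightarrow\quad\Lambda_t\le C_0K^2\Phi.
\tag{13}
$$

Suppose that $\Lambda_t\le1/(4A^2)$. By (6), we have $c\le|R_{ii}|\le C$ and $|R_{il}|\le|R_{ii}|$ for all $i,l$. Put $\Psi=\Phi+\sqrt{\Phi\Lambda_t}$.

*The size of $|B|_*$.* By Cauchy–Schwarz, (1) and (9),

$$
\frac1N\sum_k|R_{kl}|\le\Bigl(\frac1N\sum_k\theta_k\Bigr)^{1/2}\Bigl(\frac1N\sum_k\frac{|R_{kl}|^2}{\theta_k}\Bigr)^{1/2}\le C\Phi.
\tag{14}
$$

Separating the term $k=l$, we deduce that $N^{-1}\sum_k|R_{kl}|^2\le C/N+C\Phi\Lambda_t$. Since $1/N\le1/q\le\Phi^2$, this gives $|R|_*\le C\Psi$. The second identity in (11) now yields

$$
|B|_*\le2|R|_*\le C\Psi.
$$

*Off-diagonal entries.* By (11) and (12), $|R_{ki}|\le CK\Psi$ for $k\ne i$.

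*Diagonal entries.* Let $w_i=R_{ii}-a_i$. By (11), $B_{kk}=R_{kk}+O(\Lambda_t^2)$. Also $\sum_k\sigma_{ik}\le1$ and $\sigma_{ii}|R_{ii}|\le C/N\le C\Phi$. So (12) gives

$$
x^{\mathsf T}Bx-(\Sigma a)_i=(\Sigma w)_i+O(K\Psi+\Lambda_t^2).
$$

The left side of (10) equals $w_i/a_i^2+O(\Lambda_t^2)$, and $|x_{ii}|\le K\Phi$. Hence

$$
\frac{w_i}{a_i^2}=t^2(\Sigma w)_i+O(K\Psi+\Lambda_t^2).
$$

Lemma 3, with $\tau=t^2$, gives $|w|_\infty\le C(K\Psi+\Lambda_t^2)$.

Together, the two bounds show that, for some $C_1=C_1(A)$,

$$
\Lambda_t\le C_1\bigl(K\Phi+K\sqrt{\Phi\Lambda_t}+\Lambda_t^2\bigr).
$$

Take $c_0=\min\{1/(4A^2),\,1/(4C_1)\}$. If $\Lambda_t\le c_0$, then $C_1\Lambda_t^2\le\Lambda_t/4$. Also,

$$
C_1K\sqrt{\Phi\Lambda_t}\le\Lambda_t/4+C_1^2K^2\Phi.
$$

This proves (13) with $C_0=2(C_1+C_1^2)$.

### Step 4. Following the path

For large $N$ we have $C_0K^2\Phi\le N^\varepsilon\Phi\le c_0/2$. Moreover, (12) gives $|x_{ij}|\le1$, so $\|X\|\le N$. For neighbouring points $t,t'\in T$, the resolvent identity gives

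$$
|\Lambda_t-\Lambda_{t'}|\le\|R(t)-R(t')\|\le(AN^2)^2(N+2A^2)N^{-6}\le c_0/2.
$$

Thus $\Lambda_t\le c_0/2$ implies $\Lambda_{t'}\le c_0$, which (13) improves to $\Lambda_{t'}\le N^\varepsilon\Phi\le c_0/2$. Since $\Lambda_0=0$, induction along $T$ gives

$$
\Lambda=\Lambda_1\le N^\varepsilon\Phi\qquad\text{on }\Omega.
$$

Every lower bound imposed on $N$ depended only on $\delta,\varepsilon,D,A$ and $(\mu_p)$. This proves Theorem 1. ∎

## 6. Complements

**Existence and uniqueness for (2).** The map $g\mapsto\bigl(-1/(z+(Sg)_i)\bigr)_i$ sends the compact convex set

$$
\{g:\ \operatorname{Im}g_i\ge0,\ |g_i|\le1/\eta\ \text{for all }i\}
$$

continuously into itself. Its values have positive imaginary parts, so Brouwer's theorem gives a solution.

Every solution satisfies $|g_i|^2(S\operatorname{Im}g)_i<\operatorname{Im}g_i$. Suppose that $g\ne g'$ are two solutions, and let

$$
\lambda=\max_i\frac{|g_i-g_i'|}{\sqrt{\operatorname{Im}g_i\operatorname{Im}g_i'}}>0.
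$$

Since $g_i-g_i'=g_ig_i'\,(S(g-g'))_i$, Cauchy–Schwarz gives, for every $i$,

$$
|g_i-g_i'|\le\lambda|g_ig_i'|\sqrt{(S\operatorname{Im}g)_i(S\operatorname{Im}g')_i}<\lambda\sqrt{\operatorname{Im}g_i\operatorname{Im}g_i'}.
$$

This contradicts the definition of $\lambda$.

**All $z$ simultaneously.** Let $z,z'$ satisfy (3), with $|z-z'|\le N^{-5}$ and $N$ large. Then $\Phi(z')\le2\Phi(z)$ and

$$
\sqrt{\theta_i\theta_j}\,|G_{ij}(z)-G_{ij}(z')|\le AN^{-2}.
$$

The estimate of Theorem 1 holds at both points for at least one realization of $H$. This gives the deterministic bound $\theta_i|g_i(z)-g_i(z')|\le4N^\varepsilon\Phi(z)$. Hence $\Lambda(z)\le\Lambda(z')+5N^\varepsilon\Phi(z)$ for every realization.

Now take a union bound over an $N^{-5}$-net of the set (3), with $O(N^{10})$ points. Since $\varepsilon$ and $D$ are arbitrary, the estimate of Theorem 1 holds for all such $z$ at once, with probability at least $1-N^{-D}$ for large $N$.

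**Power laws with exponent $\beta>2$.** Consider the Chung–Lu graph with edge probabilities $p_{ij}=q\theta_i\theta_j/N\le1$. Let $H$ be its adjacency matrix with independent random signs, divided by $\sqrt q$. Then $s_{ij}=\theta_i\theta_j/N$, and (1) holds as soon as $\bar\theta=N^{-1}\sum_i\theta_i$ is bounded. This includes

$$
\theta_i=\min\bigl\{(N/i)^{1/(\beta-1)},\ \sqrt{N/q}\bigr\}
$$

for every $\beta>2$. For $q=N^\kappa$ with $\kappa<1$, the second-moment hypothesis of [AC] requires $\beta>3$.

These graphs always have a bulk. Indeed, let $|z|\le1/10$. The vector $g_i=-1/(z+\theta_iu)$ solves (2) provided that $\operatorname{Im}u>0$ and

$$
u^2+1=\frac1N\sum_i\frac z{z+\theta_iu}.
$$

On the disc $|u-\mathrm i|\le1/2$, the right side is holomorphic and has modulus at most $1/4$. On the boundary, the left side has modulus at least $3/4$. Rouché's theorem gives a root in the disc. For this root, $\operatorname{Im}g_i\ge1/(6\theta_i)$, so $\operatorname{Im}m\ge1/(6\bar\theta)$ by Jensen's inequality.
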